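\documentclass[english]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{babel}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title[A resolvent-free proof of the Robin Borg-Levinson theorem]{A resolvent-free proof of Borg-Levinson uniqueness and stability for the Robin Laplacian with unbounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorems of Choulli, Metidji and Soccorsi on the recovery of an unbounded potential from the eigenvalues of the Robin Laplacian and the traces of its eigenfunctions. The proof tests the unitary operator that maps one eigenbasis onto the other against explicit exponentials. It needs no resolvent estimate, no auxiliary boundary value problem and no Robin-to-Dirichlet map. It covers all potentials in $L^{n/2}$, $n\ge 3$, on Lipschitz domains, and it identifies the Robin coefficient at no extra cost.
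\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$, $n\ge 3$, be a bounded Lipschitz domain, let $\Gamma$ be its boundary and let $\nu$ be the outward unit normal. We work in the complex spaces $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. The scalar product of $H$ is written $(\cdot,\cdot)$ and is linear in its first argument. For $v\in V$, the notation $\|v\|_{L^2(\Gamma)}$ refers to the trace $v_{|\Gamma}$.

\subsection{The Robin Laplacian}

Given $q\in L^{n/2}(\Omega,\mathbb{R})$ and $\alpha\in L^{n-1}(\Gamma,\mathbb{R})$, the operator $-\Delta+q$ with boundary condition $\partial_\nu u+\alpha u=0$ is defined through the Hermitian form
\[
\mathfrak{a}(u,v):=\int_\Omega\nabla u\cdot\nabla\overline{v}\,dx+\int_\Omega qu\overline{v}\,dx+\int_\Gamma\alpha u\overline{v}\,ds,\quad u,v\in V.
\]
This form is continuous on $V$, and there is $\lambda^\ast=\lambda^\ast(\Omega,q,\alpha)>0$ such that
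\begin{equation}\label{co}
\mathfrak{a}(v,v)+\lambda^\ast\|v\|_H^2\ge\tfrac12\|v\|_V^2,\quad v\in V.
\end{equation}
The standard verification is recalled in Appendix \ref{app}.

\subsection{Boundary spectral data}\label{sec-BSD}

As $V$ is compactly embedded in $H$, the spectral theorem (see \cite[Theorem 2.37]{Mc}) provides eigenvalues $\lambda_1\le\lambda_2\le\ldots$, tending to infinity, and eigenfunctions $\phi_k\in V$ forming an orthonormal basis of $H$, with
\[
\mathfrak{a}(\phi_k,v)=\lambda_k(\phi_k,v),\quad v\in V,\ k\ge1.
\]
We fix any such basis and set $\psi_k:={\phi_k}_{|\Gamma}$. The pairs $(\lambda_k,\psi_k)$ are the boundary spectral data.

By \eqref{co}, $\mathfrak{a}+\lambda^\ast(\cdot,\cdot)$ is an equivalent scalar product on $V$, and the eigenvalue equation shows that the functions $(\lambda_k+\lambda^\ast)^{-1/2}\phi_k$ are orthonormal and complete for it. Hence, for $u\in H$,
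\begin{equation}\label{dom}
u\in V\iff\sum_{k\ge1}|\lambda_k|\,|(u,\phi_k)|^2<\infty,
\end{equation}
and for $u,v\in V$,
\begin{equation}\label{exp}
u=\sum_{k\ge1}(u,\phi_k)\phi_k\ \text{ in }V,\qquad
\mathfrak{a}(u,v)=\sum_{k\ge1}\lambda_k(u,\phi_k)(\phi_k,v).
\end{equation}
Nothing more about the direct problem will be used.

\subsection{Statement of the results}

From now on, $(q,\alpha)$ and $(\tilde q,\tilde\alpha)$ are two pairs in $L^{n/2}(\Omega,\mathbb{R})\times L^{n-1}(\Gamma,\mathbb{R})$, and a tilde marks the objects attached to the second one. We begin with uniqueness.

\begin{theorem}\label{theorem1}
Suppose that $\psi_k=\tilde\psi_k$ for every $k\ge1$ and that, for some integer $\ell\ge1$, we have $\lambda_k=\tilde\lambda_k$ for every $k\ge\ell$. Then $q=\tilde q$ and $\alpha=\tilde\alpha$.
\end{theorem}

This contains the theorem of Choulli, Metidji and Soccorsi \cite[Theorem 1.1]{CMS}. There, $\Omega$ is $C^{1,1}$, the coefficient $\alpha=\tilde\alpha$ lies in $L^s(\Gamma)$ with $s>n-1$ and obeys a lower bound, and for $n=3$ the potentials lie in $L^r(\Omega)$ with $r>3/2$.

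One more ingredient, Bessel's inequality, leads to stability. We put
\[
F(\xi):=\int_\Omega(q-\tilde q)e^{-i\xi\cdot x}dx+\int_\Gamma(\alpha-\tilde\alpha)e^{-i\xi\cdot x}ds,\quad\xi\in\mathbb{R}^n,
\]
and $\theta:=\min(1/2,2/n)$.

\begin{theorem}\label{theorem2}
Suppose that
\begin{equation}\label{hyp}
\delta:=\limsup_{k\to\infty}|\lambda_k-\tilde\lambda_k|<\infty
\quad\text{and}\quad
\sum_{k\ge1}\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}^2<\infty.
\end{equation}
Then
\begin{equation}\label{fourier}
|F(\xi)|\le|\Omega|\,\delta,\quad\xi\in\mathbb{R}^n.
\end{equation}
In particular, $\delta=0$ forces $q=\tilde q$ and $\alpha=\tilde\alpha$. If, besides \eqref{hyp}, we have $\alpha=\tilde\alpha$ and $\|q-\tilde q\|_{L^{n/2}(\Omega)}\le M$ for some $M>0$, then
\begin{equation}\label{holder}
\|q-\tilde q\|_{H^{-1}(\Omega)}\le CM^{1-\theta}\delta^\theta,
\end{equation}
with $C=C(n,\Omega)$.
\end{theorem}

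To compare this with the estimates of \cite{CMS}, let $\Psi_\theta(0):=0$, $\Psi_\theta(t):=|\ln t|^{-\theta}$ for $0<t<1/e$, and $\Psi_\theta(t):=t$ for $t\ge1/e$.

\begin{corollary}\label{corollary1}
Let $\alpha=\tilde\alpha$ and $r\ge n/2$. Suppose that \eqref{hyp} holds and that $\|q\|_{L^r(\Omega)}$, $\|\tilde q\|_{L^r(\Omega)}$ and $d:=\sup_k|\lambda_k-\tilde\lambda_k|$ are at most $\aleph$, where $\aleph>0$. Then, with $C=C(n,\Omega,\aleph)$,
\[
\|q-\tilde q\|_{H^{-1}(\Omega)}\le C\min\big(t^\gamma,\Psi_\theta(t)\big),\quad t\ge d,\ \gamma\in(0,\theta].
\]
\end{corollary}

\begin{remark}
(i) The H\"older estimate \cite[Theorem 1.2]{CMS} is the case
\[
t=d+\Big(\sum_{k\ge1}\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}^2\Big)^{1/2},\qquad\gamma=\frac{2(1-2\beta)}{3(n+2)},
\]
where $\beta=\max(0,n(2-r)/(2r))\in[0,1/2)$.

(ii) The logarithmic estimate \cite[Theorem 1.3]{CMS} is the case where $t$ is the sum of $d$ and a weighted norm of the differences $\psi_k-\tilde\psi_k$ on an open part of $\Gamma$. That theorem assumes $\sum_k k^{2\mathfrak{t}}\|\psi_k-\tilde\psi_k\|^2_{L^2(\Gamma)}\le\aleph^2$ for some $\mathfrak{t}>1+4/n$, so the corollary applies. Neither unique continuation nor the equality of the potentials near $\Gamma$ is needed.

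(iii) For $C^{1,1}$ domains, Theorems \ref{theorem1} and \ref{theorem2}, including the constant $|\Omega|$ and the exponent $\theta$, are contained in the recent work of Metidji and Mokhtari \cite[Theorems 1.1 and 1.7]{MM}. Apart from the weaker assumption on $\Gamma$, the contribution of this note is the proof. It is also shown in \cite{MM} that \eqref{hyp} alone implies $\alpha=\tilde\alpha$, and that $\alpha$ can be identified locally. We do not reprove these two results.
\end{remark}

\subsection{A short account of earlier work}

The multidimensional Borg-Levinson theorem is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. For the Dirichlet problem, Isozaki \cite{Is} showed that finitely many data can be discarded, by testing the Dirichlet-to-Neumann map on exponentials of energy $(\tau+i)^2$, $\tau\to\infty$. His method was extended to asymptotic data in \cite{CS,KKS}, and unbounded potentials were treated in \cite{PS,Po,KS}. The short proof proposed in \cite{Ch} concerns bounded potentials and relies on known stability estimates for the Dirichlet-to-Neumann map.

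For the Robin problem with unbounded potential, the proofs in \cite{CMS,CMS2,MM} all follow Isozaki. An exponential is corrected into a solution of the Schr\"odinger equation by means of the resolvent. The correction is controlled by $L^p$ resolvent bounds, obtained from the Riesz-Thorin theorem. The trace of the solution is then expressed through the spectral data. In \cite{CMS,CMS2} this last step involves a second spectral parameter, which is sent to $-\infty$. The closest work to ours is \cite{MM}. It uses the convergence in $V$ of eigenfunction expansions, identifies $\alpha$ first by a boundary layer analysis, and then recovers $q$ from a mean-square estimate for Isozaki's solutions.

Here no equation is solved. We consider instead the unitary operator $U$ defined by $U\phi_k=\tilde\phi_k$. Under the hypotheses of Theorem \ref{theorem1} it preserves traces, and it intertwines the two forms up to finite rank. Testing the intertwining relation on an exponential $f$ of non-real energy, paired with itself, shows that the number $(Uf-f,f)$ is small. Since $U$ is unitary,
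\[
\|Uf-f\|_H^2=-2\Re(Uf-f,f),
\]
so the function $Uf-f$ is small as well. This observation replaces the resolvent estimates. The same relation, tested on two exponentials of conjugate energies, then yields $F(\xi)$.

Several ingredients are borrowed. The operator $U$ is a multidimensional analogue of the transformation operators of Gel'fand-Levitan and Marchenko \cite{GL,Ma}. The exponentials are a variant of Isozaki's, normalized as in \cite{MM} so that their product is exactly $e^{-i\xi\cdot x}$. Hypotheses of the type \eqref{hyp} go back to \cite{KKS}. Averaging over frequencies to absorb the trace differences, and selecting lattice frequencies by Bessel's inequality, both appear in \cite{MM}. In our setting the averaging involves pure exponentials only, which is why it takes a few lines. The passage from \eqref{fourier} to \eqref{holder} is the usual splitting in frequency, with the exponents of \cite{MM}.

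\subsection{Outline}

Section \ref{sec-pre} introduces $U$ and derives a limit formula for $F(\xi)$. The two theorems and the corollary are read off from this formula in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

In this section we only assume that the sequence $(\lambda_k-\tilde\lambda_k)$ is bounded, as it is in both theorems.

\subsection{The transformation operator}

Define bounded operators $U$, $K$ and $D$ on $H$ by
\[
U\phi_k:=\tilde\phi_k,\qquad K:=U-I,\qquad D\phi_k:=(\lambda_k-\tilde\lambda_k)\tilde\phi_k .
\]
The operator $U$ is unitary, and exchanging $(q,\alpha)$ with $(\tilde q,\tilde\alpha)$ turns $K$ into $K^\ast$. We also write
\[
\mathfrak{b}(f,g):=\mathfrak{a}(f,g)-\tilde{\mathfrak{a}}(f,g)=\int_\Omega(q-\tilde q)f\overline g\,dx+\int_\Gamma(\alpha-\tilde\alpha)f\overline g\,ds .
\]

\begin{lemma}\label{lemma1}
The operators $U$ and $U^\ast$ map $V$ into $V$. For $f,g\in V$ we have
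\begin{equation}\label{int}
\mathfrak{a}(f,U^\ast g)-\tilde{\mathfrak{a}}(Uf,g)=(Df,g)
\end{equation}
and, with convergence in $L^2(\Gamma)$,
\begin{equation}\label{tr}
(Kf)_{|\Gamma}=\sum_{k\ge1}(f,\phi_k)(\tilde\psi_k-\psi_k),\qquad
(K^\ast f)_{|\Gamma}=\sum_{k\ge1}(f,\tilde\phi_k)(\psi_k-\tilde\psi_k).
\end{equation}
\end{lemma}

\begin{proof}
We have $(Uf,\tilde\phi_k)=(f,\phi_k)$ and $(U^\ast g,\phi_k)=(g,\tilde\phi_k)$. Since $(\lambda_k-\tilde\lambda_k)$ is bounded, the first claim follows from \eqref{dom}. By \eqref{exp}, both sides of \eqref{int} are equal to $\sum_k(\lambda_k-\tilde\lambda_k)(f,\phi_k)(\tilde\phi_k,g)$. By \eqref{exp} again, the series $Uf=\sum_k(f,\phi_k)\tilde\phi_k$ and $f=\sum_k(f,\phi_k)\phi_k$ converge in $V$, so their traces can be taken term by term. This gives \eqref{tr} for $K$, and by symmetry for $K^\ast$.
\end{proof}

\subsection{Testing on exponentials}

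Fix $\xi\in\mathbb{R}^n$ and a nonzero vector $\eta\in\mathbb{R}^n$ orthogonal to $\xi$. For $y$ in the set
\[
\Sigma:=\{y\in\mathbb{R}^n;\ |y|\ge1,\ y\cdot\xi=0,\ y\cdot\eta\ge|y||\eta|/2\},
\]
put
\[
e_y^\pm(x):=e^{iy\cdot x}\,e^{\mp(\eta+i\xi/2)\cdot x},\qquad
z(e_y^\pm):=|y|^2-|\eta|^2+|\xi|^2/4\pm2i\,y\cdot\eta .
\]
Then
\[
-\Delta e_y^\pm=z(e_y^\pm)\,e_y^\pm,\qquad
e_y^+\,\overline{e_y^-}=e^{-i\xi\cdot x},\qquad
|e_y^\pm|=e^{\mp\eta\cdot x}.
\]
Below, $\sum_w$ denotes summation over the four functions $w=Ke_y^\pm,\ K^\ast e_y^\pm$. They belong to $V$ by Lemma \ref{lemma1}, and we measure their traces by
\[
\rho_y:=|y|\sum_w\|w\|_{L^2(\Gamma)}.
\]

\begin{proposition}\label{proposition1}
Along any sequence of points $y\in\Sigma$ such that $|y|\to\infty$ and $\rho_y\to0$, we have
\[
(De_y^+,e_y^-)\longrightarrow F(\xi).
\]
\end{proposition}

\begin{proof}
Constants, including those implicit in $O(\cdot)$, are independent of $y$. Put $W:=|q|+|\tilde q|$ and
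\[
m:=\rho_y+\sum_w\int_\Omega W|w|\,dx ,
\]
which is finite because $V\subset L^{2n/(n-2)}(\Omega)$.

\smallskip
\emph{Step 1: the basic identity.} Let $f,g\in\{e_y^+,e_y^-\}$. An integration by parts gives
\[
\mathfrak{a}(f,v)=z(f)(f,v)+\int_\Omega qf\overline v\,dx+\int_\Gamma(\partial_\nu f+\alpha f)\overline v\,ds,\quad v\in V,
\]
and likewise for $\tilde{\mathfrak{a}}$. Here $|f|\le C$ on $\overline\Omega$, and $\|\partial_\nu f+\alpha f\|_{L^2(\Gamma)}\le C|y|$ since $n-1\ge2$. Therefore
\begin{equation}\label{green}
\mathfrak{a}(f,K^\ast g)=z(f)(Kf,g)+O(m),\qquad
\tilde{\mathfrak{a}}(Kf,g)=\overline{z(g)}(Kf,g)+O(m).
\end{equation}
Writing $U=I+K$ in \eqref{int}, we obtain
\begin{equation}\label{key}
\mathfrak{b}(f,g)+\big(z(f)-\overline{z(g)}\big)(Kf,g)=(Df,g)+O(m).
\end{equation}
For $f=e_y^+$ and $g=e_y^-$ we have $z(f)=\overline{z(g)}$, so that
\[
F(\xi)=(De_y^+,e_y^-)+O(m).
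\]
It remains to prove that $m\to0$.

\smallskip
\emph{Step 2: unitarity.} Take $f=g=e_y^\pm$ in \eqref{key}. The terms $\mathfrak{b}(f,f)$ and $(Df,f)$ are bounded, whereas $|z(f)-\overline{z(f)}|=4\,y\cdot\eta\ge2|\eta||y|$. Hence
\begin{equation}\label{diag}
|(Kf,f)|\le C|y|^{-1}(1+m).
\end{equation}
Expanding $\|f+Kf\|_H^2=\|f+K^\ast f\|_H^2=\|f\|_H^2$, we find that
\[
\|Kf\|_H^2=\|K^\ast f\|_H^2=-2\Re(Kf,f).
\]
Thus each of the four functions $w$ satisfies
\begin{equation}\label{L2}
\|w\|_H^2\le C|y|^{-1}(1+m).
\end{equation}
If $n\ge4$, then $W\in H$, and the Cauchy-Schwarz inequality gives
\[
m\le\rho_y+C|y|^{-1/2}(1+m)^{1/2}\le o(1)(1+m).
\]
This forces $m\to0$ and ends the proof in this case.

\smallskip
\emph{Step 3: the case $n=3$.} Now $W\in L^{3/2}(\Omega)$, so we need a bound on $w$ in $L^3(\Omega)$. Take $f=e_y^\pm$ and $g=Uf=f+Kf$ in \eqref{int}. This gives
\[
\tilde{\mathfrak{a}}(Kf,Kf)=\mathfrak{b}(f,f)-(Df,Uf)-2\Re\,\tilde{\mathfrak{a}}(Kf,f).
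\]
The first two terms on the right are bounded. The third is $O(|y|(1+m))$, by \eqref{green}, \eqref{diag} and $|z(f)|\le C|y|^2$. In view of \eqref{co} and \eqref{L2}, it follows that
\[
\|w\|_V^2\le C|y|(1+m)
\]
for $w=Kf$. The same holds for $w=K^\ast f$, since exchanging the two pairs of coefficients does not change $m$. Combining this with \eqref{L2} and the inequalities of H\"older and Sobolev, we get
\[
\|w\|_{L^3(\Omega)}^2\le\|w\|_H\|w\|_{L^6(\Omega)}\le C\|w\|_H\|w\|_V\le C(1+m).
\]
Finally we cut $W$ at the height $t:=|y|^{1/4}$:
\[
\int_\Omega W|w|\,dx\le t|\Omega|^{1/2}\|w\|_H+\|W\mathbf{1}_{\{W>t\}}\|_{L^{3/2}(\Omega)}\|w\|_{L^3(\Omega)}\le o(1)(1+m)^{1/2}.
\]
Once more $m\le o(1)(1+m)$, and so $m\to0$.
\end{proof}

\section{Proof of Theorems \ref{theorem1} and \ref{theorem2} and of Corollary \ref{corollary1}}\label{sec-proof}

\subsection{Proof of Theorem \ref{theorem1}}\label{sec-pr1}

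Let $\xi\in\mathbb{R}^n$ and choose a unit vector $\eta$ orthogonal to $\xi$. By \eqref{tr}, we have $\rho_y=0$ for all $y\in\Sigma$. We may thus apply Proposition \ref{proposition1} with $y=j\eta$, $j\to\infty$:
\[
F(\xi)=\lim_{j\to\infty}\sum_{k<\ell}(\lambda_k-\tilde\lambda_k)(e_{j\eta}^+,\phi_k)(\tilde\phi_k,e_{j\eta}^-).
\]
Each term of this finite sum tends to zero by the Riemann-Lebesgue lemma. Hence $F=0$. But $F$ is the Fourier transform of the finite measure on $\mathbb{R}^n$ equal to $(q-\tilde q)\,dx$ on $\Omega$, to $(\alpha-\tilde\alpha)\,ds$ on $\Gamma$, and to zero elsewhere. This measure therefore vanishes, that is, $q=\tilde q$ and $\alpha=\tilde\alpha$. \qed

\subsection{Proof of Theorem \ref{theorem2}}

Let $\xi\in\mathbb{R}^n$ and let $\eta\ne0$ be orthogonal to $\xi$. We first look for a sequence to which Proposition \ref{proposition1} applies.

Since $n\ge3$, we can choose orthonormal coordinates in which $\eta=(|\eta|,0,\ldots,0)$ and $\xi_1=\xi_2=0$. Let $h>0$ be so small that $\Omega\subset(-\pi/h,\pi/h)^n$, and set
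\[
Y:=\{h(j_1,j_2,0,\ldots,0);\ j_1,j_2\in\mathbb{Z},\ 1\le j_2\le j_1,\ hj_1\ge1\}\subset\Sigma .
\]
The functions $e^{iy\cdot x}$, $y\in Y$, are orthogonal on this cube, and $e_y^\pm$ is the product of $e^{iy\cdot x}$ with a fixed function that is bounded on $\Omega$. Bessel's inequality therefore gives
\begin{equation}\label{bessel}
\sum_{y\in Y}|(e_y^\pm,v)|^2\le C\|v\|_H^2,\quad v\in H.
\end{equation}
By \eqref{hyp}, for a.e.\ $x\in\Gamma$ the series $v_x:=\sum_k\overline{(\tilde\psi_k(x)-\psi_k(x))}\,\phi_k$ defines an element of $H$. By \eqref{tr}, the trace of $Ke_y^\pm$ coincides a.e.\ with $x\mapsto(e_y^\pm,v_x)$. Taking $v=v_x$ in \eqref{bessel} and integrating over $\Gamma$, we get
\[
\sum_{y\in Y}\|Ke_y^\pm\|_{L^2(\Gamma)}^2\le C\sum_{k\ge1}\|\psi_k-\tilde\psi_k\|_{L^2(\Gamma)}^2<\infty .
\]
The same is true of $K^\ast$, whence $\sum_{y\in Y}|y|^{-2}\rho_y^2<\infty$. On the other hand,
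\[
\sum_{y\in Y}|y|^{-2}\ge\sum_{j_1\ge1/h}\frac{j_1}{2h^2j_1^2}=\infty .
\]
So there is a sequence in $Y$ along which $|y|\to\infty$ and $\rho_y\to0$.

For every $\ell\ge1$, the Cauchy-Schwarz inequality and Parseval's identity yield
\[
|(De_y^+,e_y^-)|\le\sum_{k<\ell}|\lambda_k-\tilde\lambda_k|\,|(e_y^+,\phi_k)(\tilde\phi_k,e_y^-)|
+\sup_{k\ge\ell}|\lambda_k-\tilde\lambda_k|\,\|e_y^+\|_H\|e_y^-\|_H .
\]
Along our sequence, the left-hand side tends to $|F(\xi)|$ by Proposition \ref{proposition1}, and the finite sum tends to zero by the Riemann-Lebesgue lemma. Letting $\ell\to\infty$ afterwards, we find
\[
|F(\xi)|\le\delta\,\|e^{-\eta\cdot x}\|_H\|e^{\eta\cdot x}\|_H .
\]
This holds for every nonzero $\eta$ orthogonal to $\xi$, and \eqref{fourier} follows as $\eta\to0$. If $\delta=0$, then $F=0$ and we conclude as in Section \ref{sec-pr1}.

It remains to prove \eqref{holder} when $\delta>0$. From here on, $C$ depends only on $n$ and $\Omega$. As $\alpha=\tilde\alpha$, the function $F$ is the Fourier transform of $q-\tilde q$ extended by zero. Thus \eqref{fourier} gives, for every $R>0$,
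\[
\|q-\tilde q\|_{H^{-1}(\Omega)}^2\le C\int_{\mathbb{R}^n}\frac{|F(\xi)|^2}{|\xi|^2}\,d\xi
\le C\delta^2R^{n-2}+C\int_{|\xi|>R}\frac{|F(\xi)|^2}{|\xi|^2}\,d\xi .
\]
If $n\ge4$, then $\|F\|_{L^2(\mathbb{R}^n)}\le CM$ by Plancherel's theorem. The last integral is then at most $CM^2R^{-2}$, and we take $R=(M/\delta)^{2/n}$. If $n=3$, then $\|F\|_{L^3(\mathbb{R}^3)}\le CM$ by the Hausdorff-Young inequality. The last integral is then at most
\[
\|F\|_{L^3(\mathbb{R}^3)}^2\Big(\int_{|\xi|>R}|\xi|^{-6}d\xi\Big)^{1/3}\le CM^2R^{-1},
\]
and we take $R=M/\delta$. In both cases we obtain \eqref{holder}. \qed

\subsection{Proof of Corollary \ref{corollary1}}

By H\"older's inequality, \eqref{holder} applies with $M=2(1+|\Omega|)\aleph$. Since $\delta\le d\le\min(\aleph,t)$, we have
\[
\delta^\theta\le\aleph^{\theta-\gamma}t^\gamma\le(1+\aleph)\,t^\gamma
\quad\text{and}\quad
\delta^\theta\le t^\theta\le e\,\Psi_\theta(t).
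\]
The last inequality holds because $t\le1/|\ln t|$ for $0<t<1/e$, and $t^\theta\le et$ for $t\ge1/e$. \qed

\appendix
\section{Continuity and coercivity of $\mathfrak{a}$}\label{app}

On a bounded Lipschitz domain, every $v\in V$ satisfies the Sobolev and trace inequalities
\[
\|v\|_{L^{2n/(n-2)}(\Omega)}+\|v\|_{L^{2(n-1)/(n-2)}(\Gamma)}\le C\|v\|_V,\qquad
\|v\|_{L^2(\Gamma)}^2\le C\|v\|_H\|v\|_V,
\]
with $C=C(\Omega)$; see \cite[Sections 1.4 and 1.5]{Gr}. Cutting $|q|$ and $|\alpha|$ at a height $t\ge0$ and applying H\"older's inequality, we deduce that
\[
\int_\Omega|q||v|^2dx+\int_\Gamma|\alpha||v|^2ds\le\varepsilon(t)\|v\|_V^2+t\|v\|_H^2+Ct\|v\|_H\|v\|_V,
\]
where
\[
\varepsilon(t):=C^2\big(\|q\mathbf{1}_{\{|q|>t\}}\|_{L^{n/2}(\Omega)}+\|\alpha\mathbf{1}_{\{|\alpha|>t\}}\|_{L^{n-1}(\Gamma)}\big).
\]
The case $t=0$ and the Cauchy-Schwarz inequality show that $\mathfrak{a}$ is continuous. By dominated convergence, we can next choose $t$ with $\varepsilon(t)\le1/4$. Since $Ct\|v\|_H\|v\|_V\le\frac14\|v\|_V^2+C^2t^2\|v\|_H^2$, we obtain \eqref{co} with $\lambda^\ast=1+t+C^2t^2$.

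\begin{thebibliography}{99}

\bibitem{Ch} M. Choulli, \emph{A simple proof of a multidimensional Borg-Levinson type theorem}, arXiv:1912.03055 (with the appended correction).

\bibitem{CMS} M. Choulli, A. Metidji and \'E. Soccorsi, \emph{Multidimensional Borg-Levinson uniqueness and stability results for the Robin Laplacian with unbounded potential}, Doc. Math. 29 (2024), 959--984. Statements are quoted from arXiv:2210.15921.

\bibitem{CMS2} M. Choulli, A. Metidji and \'E. Soccorsi, \emph{Determination of the Schr\"odinger-Robin operator by incomplete or asymptotic spectral boundary data}, arXiv:2507.06598.

\bibitem{CS} M. Choulli and P. Stefanov, \emph{Stability for the multi-dimensional Borg-Levinson theorem with partial spectral data}, Comm. Partial Differential Equations 38 (2013), 455--476.

\bibitem{GL} I. M. Gel'fand and B. M. Levitan, \emph{On the determination of a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

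\bibitem{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem{Is} H. Isozaki, \emph{Some remarks on the multi-dimensional Borg-Levinson theorem}, J. Math. Kyoto Univ. 31 (1991), 743--753.

\bibitem{KKS} O. Kavian, Y. Kian and \'E. Soccorsi, \emph{Uniqueness and stability results for an inverse spectral problem in a periodic waveguide}, J. Math. Pures Appl. 104 (2015), 1160--1189.

\bibitem{KS} Y. Kian and \'E. Soccorsi, \emph{Stable determination of unbounded potential by asymptotic boundary spectral data}, arXiv:2203.09757.

\bibitem{Ma} V. A. Marchenko, \emph{Sturm-Liouville operators and applications}, Birkh\"auser, Basel, 1986.

\bibitem{Mc} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{MM} A. Metidji and Y. Mokhtari, \emph{Simultaneous determination of an unbounded potential and a Robin coefficient from incomplete boundary spectral data}, arXiv:2612.01087.

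\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, \emph{An $n$-dimensional Borg-Levinson theorem}, Comm. Math. Phys. 115 (1988), 595--605.

\bibitem{No} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.

\bibitem{PS} L. P\"aiv\"arinta and V. Serov, \emph{An $n$-dimensional Borg-Levinson theorem for singular potentials}, Adv. in Appl. Math. 29 (2002), 509--520.

\bibitem{Po} V. Pohjola, \emph{Multidimensional Borg-Levinson theorems for unbounded potentials}, Asymptot. Anal. 110 (2018), 203--226.

\end{thebibliography}

\end{document}
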